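\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Sum rule for Bragg reflection of electrons at a normal
metal--Peierls semiconductor boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflection of electrons with subgap energies from the boundary between a
normal metal and a conductor with a charge-density wave (CDW) is studied. If
the CDW is incommensurate along the boundary, Bragg beams of all orders $n$
appear. It is shown that their intensities per chain, averaged over the
incident momentum, obey the exact sum rule $\sum_n n\bar R_n=1$. The rule is
independent of the barrier, the band structure and the profile of the gap. It
requires the absence of nonradiating surface waves, which is proved for
metals with a large Fermi surface. As a consequence, a tunnel barrier cannot
reduce the total Bragg intensity faster than the first power of its
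transparency. In the quasiclassical approximation all the intensities are
found in closed form. If the CDW doubles the period along the boundary and
the metal has one channel per chain, then for any barrier there is a phase of
the CDW at which specular reflection vanishes exactly at Bragg incidence.
\end{abstract}
\maketitle

Below the Peierls transition the electrons of a quasi-one-dimensional metal
condense into a charge-density wave (CDW), and a gap opens at the Fermi
surface (see the review \cite{Mon}). An electron arriving from a normal metal
with an energy inside this gap cannot enter the Peierls semiconductor (PS)
and is totally reflected. The question is in which directions it leaves, and
with what probabilities.

Early theory \cite{KP} likened this process to Andreev reflection, and
point-contact experiments \cite{Sin} were interpreted in those terms.
Artemenko and Remizov \cite{AR} showed that it is Bragg reflection from the
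electronic crystal. For a CDW that doubles the period along the contact they
found one specular and one Bragg beam, with an intensity ratio that depends
on the phase $\varphi$ of the CDW. They calculated this ratio for an abrupt
onset of the gap, neglecting the transverse dispersion and the Bloch factors,
and remarked that the real crystal structure would produce further beams.
Other work has dealt with one-dimensional junctions \cite{VB,DM} and with a
square-lattice model, again with period doubling \cite{BB}. The intensities
obtained in these calculations depend on the model chosen for the boundary.
To our knowledge, no relation among them is known for a general boundary
beyond unitarity and reciprocity.

We shall show that such a relation exists and is of topological origin. A CDW
whose phase advances by $2\pi$ is a Thouless pump \cite{Th}. For a wire with
finitely many channels the pumped charge equals the winding number of the
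determinant of the reflection matrix \cite{BGO}. This correspondence was
extended to infinite boundaries in Ref.~\cite{ST}, for ideal leads, a slightly
complex energy, and Hamiltonians close to ones that are periodic along the
boundary. Related integers have been read from the change in the diffraction
pattern of a quasicrystal with its phason \cite{Dar}. The relation derived
here constrains the \emph{intensities} reflected by a CDW at rest. It leads
to a lower bound on Bragg reflection and, in the case of period doubling, to
an exact zero of specular reflection.

Let the chains run along the $x$ axis, perpendicular to the contact. The
fundamental harmonic of the CDW potential is
$2|\Delta|\cos({\bf Qr}+\varphi)$, where ${\bf Q}=(Q_x,{\bf q})$,
$Q_x=2k_F$, and ${\bf q}$ lies in the contact plane. We set the lattice
constants equal to unity, take one chain per cell, and consider one spin
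direction. We assume that $Q_x/2\pi$ is irrational, and that the metal shares
the periodicity of the PS lattice in the contact plane, as a free-electron
metal always does.

Apart from this periodicity, the position in the plane enters the Hamiltonian
only through the local phase $\vartheta=\varphi+{\bf qr}$. An electron with
tangential quasimomentum ${\bf k}$ can therefore be reflected only into the
states
$$
{\bf k}_n={\bf k}-n{\bf q},\qquad n=0,\pm1,\pm2,\dots,
$$
with amplitudes of the form $r_n({\bf k})e^{-in\varphi}$. We call this
sequence the ladder and its members the rungs. The metal has $m({\bf k})\ge0$
open channels at a given ${\bf k}$, so that $r_n$ is a matrix. Suppose that
${\bf q}$ is incommensurate, i.e., that no multiple of it is a
reciprocal-lattice vector. Then all the rungs are distinct, and the
intensities $R_n=\tr r_n^\dagger r_n$ do not depend on $\varphi$. The phase
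dependence found in Ref.~\cite{AR} is thus an effect of commensurability.

Denote by $w_{lj}=R_{l-j}({\bf k}_j)$ the intensity of reflection from rung
$j$ to rung $l$. Our main result, under the conditions stated below, is that
for every ${\bf k}$ and every energy in the gap the net flow through a cut of
the ladder is exactly unity:
\begin{equation}
F\equiv\sum_{j\le0<l}(w_{lj}-w_{jl})=1. \label{flow}
\end{equation}
A reflection of order $n$ crosses $|n|$ cuts. Averaging Eq.~(\ref{flow}) over
the two-dimensional Brillouin zone, which we indicate by a bar, therefore
gives
\begin{equation}
\sum_n n\bar R_n=1. \label{sum}
\end{equation}
Since $\sum_n\bar R_n=\bar m$, an electron transfers to the CDW, on average,
the tangential momentum $\hbar{\bf q}/\bar m$, whatever the barrier.

We begin with the quasiclassical model, in which the mechanism is easy to see
and all the intensities can be found. It applies when $|\Delta|$ and the
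transverse dispersion $E_\perp({\bf k})$ are small compared with the Fermi
energy. The CDW then couples the envelope $u_j$ of the right-moving wave on
rung $j$ only to the envelope $v_{j+1}$ of the left-moving wave on the next
rung:
\begin{equation}
\begin{split}
[\epsilon-E_\perp({\bf k}_j)+i\hbar v_F\partial_x]\,u_j
&=\Delta(x)e^{i\varphi}v_{j+1},\\
[\epsilon-E_\perp({\bf k}_{j+1})-i\hbar v_F\partial_x]\,v_{j+1}
&=\Delta^*(x)e^{-i\varphi}u_j .
\end{split} \label{env}
\end{equation}
Here $\epsilon$ is measured from the Fermi level. The solution that decays
into the PS fixes the ratio $v_{j+1}(0)/u_j(0)=a_je^{-i\varphi}$. Equations
(\ref{env}) conserve $|u_j|^2-|v_{j+1}|^2$, so that $|a_j|=1$ inside the gap
for any profile $\Delta(x)$.

The boundary itself has atomic thickness and is described by its normal-state
scattering matrix, which conserves ${\bf k}$. Let $t_j$ and $t'_j$ be the
vectors of amplitudes for transmission into and out of the chain on rung $j$,
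and let $\rho_j$ be the amplitude for reflection back into the chain. By
unitarity, $|t_j|^2=|t'_j|^2=1-|\rho_j|^2=D_j$, where $D_j=D({\bf k}_j)$ is
the normal-state transparency. On rungs with no open channel $D_j=0$. We
assume that $\sum_jD_j$ diverges at both ends of the ladder.

An electron that enters on rung 0 returns to the boundary on rung 1. It
either escapes or is sent back, in which case it returns on rung 2, and so
on. Exactly one path leads to each rung $n\ge1$, and its amplitude is
$$
r_n=t'_n\,(a_{n-1}\rho_{n-1})\cdots(a_1\rho_1)\,a_0t_0 .
$$
Consequently $R_n=0$ for $n<0$, and
\begin{equation}
R_0=m({\bf k})-D_0,\qquad
R_n=D_0D_n\prod_{j=1}^{n-1}(1-D_j)\quad(n\ge1). \label{Rn}
\end{equation}
This solution holds for any metal, any barrier and any profile of the gap.

The total Bragg intensity $R_B=\sum_{n\ne0}R_n$ is exactly $D_0$. This remains
true when the Fermi surface of the metal is so small that the first-order
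beam is kinematically forbidden. The flow is a telescoping sum,
$$
F=\sum_{j\le0}D_j\prod_{i=j+1}^{0}(1-D_i)=1-\prod_{i\le0}(1-D_i)=1,
$$
in agreement with Eq.~(\ref{flow}). For constant $D$ we have
$R_n=D^2(1-D)^{n-1}$. For example, at $D=0.1$ the first-order beam has
intensity $0.01$, all the Bragg beams together have intensity $0.1$, and
their mean order is 10. The barrier makes Bragg reflection rarer and raises
its order in the same proportion.

If $M{\bf q}$ is a reciprocal-lattice vector, the amplitudes
$r_ne^{-in\varphi}$ whose orders differ by $M$ interfere. For constant $D$
the resulting phase dependence is governed by the factor $(1-D)^{M/2}$ and
disappears when $MD\gg1$. For $M=2$ and $m=1$ there remain a specular
amplitude $A$ and a Bragg amplitude $B$. Summing the odd orders gives
\begin{equation}
|B|^2=1-|A|^2=\frac{D_0D_1}{|1-\rho_0\rho_1a_0a_1e^{-2i\varphi}|^2}.
\label{B2}
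\end{equation}
When $D_0=D_1=D$, this means that
$|A/B|^2=4(1-D)D^{-2}\sin^2(\varphi+\varphi_0)$, with an energy-dependent
$\varphi_0$. For a jump in the effective mass,
$D=4\sqrt{m_1m_2}/(\sqrt{m_1}+\sqrt{m_2})^2$. The coefficient then becomes
$(m_1-m_2)^2/4m_1m_2$, and we recover the subgap formula of Ref.~\cite{AR}.

We now abandon the quasiclassical approximation. Beams of both signs of $n$
are then present, and infinitely many paths contribute to each. Let the
crystal consist of layers $x=1,2,\dots$ with $N$ orbitals per cell. These
layers include the barrier and any finite slab of the metal that is affected
by the CDW. Hopping has finite range within the plane and connects only
adjacent layers. The matrix elements are $2\pi$-periodic functions of
$\vartheta$, analytic and uniformly bounded in a strip around the real axis.
Near the boundary they are otherwise arbitrary, so that a self-consistent
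gap, higher harmonics and Friedel oscillations are all allowed. The
substitution
$$
\psi(x,{\bf r})=\sum_n\psi_{x,n}\exp(i{\bf k}_n{\bf r}-in\varphi)
$$
removes $\varphi$ and turns the Hamiltonian into an operator $H$ on the
lattice $(x,n)$. A harmonic $e^{-il\vartheta}$ shifts $n$ by $l$. Hence
$[\hat n,H]=i\partial_\varphi H$, where $\hat n$ is the operator of the rung
number.

We assume that the restriction of $H-H^b$ to the layers $x>L$ tends to zero
in norm as $L\to\infty$, where $H^b$ describes the infinite PS. The energy
$E$ lies at a distance at least $g>0$ from the spectrum of $H^b$. By a
Peierls gap we mean one that stays open, at fixed ${\bf Q}$, during a
continuous deformation of $H^b$ and $E$ into uncoupled chains with
nearest-neighbor hopping and with $\nu=k_F/\pi=Q_x/2\pi$ states per site
below $E$. Any additional orbitals are to become isolated levels. Neither
$|\Delta|$ nor the interchain hopping need be small.

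The rest of the metal acts on the first layer through a self-energy
$\Sigma=\Lambda-iWW^\dagger/2$. Here $\Lambda=\Lambda^\dagger$ and $W$ are
bounded and diagonal in $n$, and $W({\bf k})$ is the $N\times m({\bf k})$
matrix of couplings to the open channels. The reflection operator is given by
the standard formula \cite{MW}
\begin{equation}
r=1-iW^\dagger GW,\qquad G=Z^{-1},\qquad Z=E-H-\Sigma, \label{r}
\end{equation}
and its blocks are $r_{lj}=r_{l-j}({\bf k}_j)$. We have omitted the
reflection matrix of the detached metal, which is diagonal in $n$ and does
not affect the intensities.

The last assumption is that $G$ is bounded, uniformly in ${\bf k}$.
Physically, there must be no surface wave of energy $E$ that fails to radiate
into the metal. Some such condition is necessary, since an impenetrable wall
reflects specularly. We show next that it holds whenever
\begin{equation}
W({\bf k})W^\dagger({\bf k})\ge\gamma>0\quad\text{for all }{\bf k}
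\label{gam}
\end{equation}
and the interlayer hopping operators have bounded inverses, as they do for
hopping along the chains. The constant $\gamma$ may be arbitrarily small.

For $N=1$, condition (\ref{gam}) says that the chains are coupled to the metal
at every ${\bf k}$. It is met by a quasi-one-dimensional metal. It is also
met by an ordinary metal with nonvanishing coupling if the projected Fermi
surface covers the surface Brillouin zone of the PS. For a square array of
chains with spacing 1~nm this requires a Fermi wave number above
$4.5$~nm$^{-1}$, whereas that of gold is 12~nm$^{-1}$.

Choose $L$ so that $\|H-H^b\|\le g/2$ on the layers $x>L$, and let $\Pi$ be
the projector onto the layers $x\le L+1$. For later use we allow $\Sigma$ to
act on all these layers. Let $\psi$ be a normalizable state and $\psi'$ its
part in $x>L$. The vectors $(E-H^b)\psi'$ and $(Z\psi)'$ differ only through
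$H-H^b$, through $\Sigma$, and through the hopping between layers $L$ and
$L+1$. If $b$ bounds the norm of the interlayer hopping, then
$$
g\|\psi'\|\le\|(E-H^b)\psi'\|
\le\|Z\psi\|+\tfrac12g\|\psi'\|+(2b+\|\Sigma\|)\|\Pi\psi\| .
$$
We thus have the first of the two inequalities
\begin{equation}
\|\psi\|\le K(\|Z\psi\|+\|\Pi\psi\|),\qquad
\|W^\dagger\psi\|^2\le2\|\psi\|\,\|Z\psi\|, \label{est}
\end{equation}
where $K$ depends only on $g$, $b$ and an upper bound for $\|\Sigma\|$. The
second follows by taking the imaginary part of $(\psi,Z\psi)$.

Suppose first that $WW^\dagger\ge\gamma\Pi$, i.e., that all the layers
$x\le L+1$ are attached to leads. The second inequality then bounds
$\|\Pi\psi\|^2$ by $2\|\psi\|\|Z\psi\|/\gamma$, and substitution into the
first gives
\begin{equation}
\|\psi\|\le2(K+K^2/\gamma)\|Z\psi\| . \label{inv}
\end{equation}
The same estimate holds for $Z^\dagger$, so that $G$ is bounded.

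If only the first layer is attached and the hopping is invertible, the
three-term recursion in $x$ expresses $\psi_2,\dots,\psi_{L+1}$ successively
in terms of $\psi_1$ and $Z\psi$. The first inequality in (\ref{est}) becomes
\begin{equation}
\|\psi\|\le K_1(\|Z\psi\|+\|\psi_1\|), \label{est1}
\end{equation}
where $K_1$ depends only on $E$, $H$ and the bound for $\|\Sigma\|$. Under
condition (\ref{gam}) we again obtain (\ref{inv}), with $K_1$ in place of
$K$. This proves the criterion.

A bounded $G$ has two consequences. First, the identities
$G-G^\dagger=-iG^\dagger WW^\dagger G=-iGWW^\dagger G^\dagger$ show that $r$
is unitary. Second, the intensities decay exponentially with the order, by
the argument of Combes and Thomas \cite{CT}. Indeed,
$e^{-i\alpha\hat n}Ze^{i\alpha\hat n}$ is obtained from $Z$ by the shift
$\vartheta\to\vartheta+\alpha$. It is analytic in $\alpha$ and invertible for
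real $\alpha$, so its inverse is analytic and bounded in some strip
$|{\rm Im}\,\alpha|\le\kappa$. The Fourier coefficients of the inverse then
give $\|r_{lj}\|\le{\rm const}\cdot e^{-\kappa|l-j|}$. In particular, the sums
(\ref{flow}) and (\ref{sum}) converge absolutely.

The quantity $F$ is the flow of a unitary matrix in the sense of Kitaev
\cite{Kit}, and we recall why it is an integer. Let $S$ be the block of $r$
that acts within the rungs $n>0$. By unitarity,
$$
{\rm Tr}(1-SS^\dagger)=\sum_{j\le0<l}w_{lj},\qquad
{\rm Tr}(1-S^\dagger S)=\sum_{j\le0<l}w_{jl}.
$$
Both traces are finite, and the nonzero eigenvalues of $SS^\dagger$ and
$S^\dagger S$ coincide. Hence $F=\dim\ker S^\dagger-\dim\ker S$. Up to sign
this is the Fredholm index of $S$, which does not change when $r$ varies
continuously in norm. Thus $F$ is unchanged by any norm-continuous
deformation of $E$, $H$, $\Lambda$ and $W$ during which $G$ remains bounded.

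We make three such deformations.
\begin{enumerate}
\item We attach an auxiliary lead to every orbital of the layers $x\le L+1$,
replacing $W$ by the block row $(W,s\Pi)$, and raise $s$ from zero. At $s=0$
the new channels are decoupled and do not contribute to $F$. The operator $G$
is bounded at $s=0$ by assumption and for $s>0$ by Eq.~(\ref{inv}).
\item With these leads in place, we switch off the original $W$ and
$\Lambda$, and interpolate linearly between $H$ and the restriction of $H^b$
to the half-space. The choice of $L$ remains valid, so Eq.~(\ref{inv}) applies
throughout. Two different contacts can be treated with a common $L$, and they
end at the same system. All contacts to a given bulk therefore have the same
$F$.
\item Still with the auxiliary leads in place, we deform $H^b$ and $E$ to
uncoupled chains. The gap stays open, and Eq.~(\ref{inv}) applies once more.
\end{enumerate}

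It remains to calculate $F$ for uncoupled chains, with any convenient
contact. Isolated levels do not contribute. Let the hopping be $-t<0$ and the
potential $U(Q_xx+\vartheta)$, and put $\Sigma=-it$ on the first site, so that
(\ref{gam}) holds. Let $\chi_x$ be the real solution that decays as
$x\to+\infty$, continued to $x=0$ by the bulk recursion. Define the angle
$\beta_x$ by $\chi_x-i\chi_{x+1}\propto e^{i\beta_x}$, and write
$\beta=\beta_0$. Then $G_{11}=\chi_1/[t(i\chi_1-\chi_0)]$, and Eq.~(\ref{r})
gives
$$
r(\vartheta)=\frac{\chi_0+i\chi_1}{\chi_0-i\chi_1}=e^{-2i\beta(\vartheta)} .
$$
The amplitudes $r_n$ are the coefficients of $e^{-in\vartheta}$ in this
function and do not depend on ${\bf k}$. By Parseval's identity, as in the
Fourier formula for the degree of a map of the circle \cite{Br},
$$
F=\sum_nn|r_n|^2=\frac{i}{2\pi}\int_0^{2\pi}r^*\partial_\vartheta r\,d\vartheta
=\frac{\beta(2\pi)-\beta(0)}{\pi}.
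$$
Hence $\beta(\vartheta)-F\vartheta/2$ is periodic.

We now use the rotation-number argument of gap labeling \cite{JM}. The
continuous branch of $\beta_x$ that gains $\pi$ per sign change of $\chi_x$
grows at the mean rate $\pi\nu$, by the oscillation theorem. On the other
hand, a shift by one site is equivalent to $\vartheta\to\vartheta+Q_x$, so
that
$$
\beta_{x+1}-\beta_x=\beta(\vartheta+Q_xx+Q_x)-\beta(\vartheta+Q_xx)+\pi p .
$$
The integer $p$ is constant, by continuity in $\vartheta$. Summing over $x$,
we find $\nu=FQ_x/2\pi+p$. Since $\nu=Q_x/2\pi$ is irrational, $F=1$. This
completes the proof of Eqs.~(\ref{flow}) and (\ref{sum}). For a gap that is
not of the Peierls type, the same deformations show that unity is replaced by
an integer determined by the bulk alone.

The sum rule limits how far Bragg reflection can be suppressed. For an
operator $O$ on the ladder whose blocks depend on ${\bf k}$ and on the rung
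only through ${\bf k}_j$, put $\langle O\rangle=\overline{\tr O_{00}}$. The
zone average is invariant under shifts of ${\bf k}$, and therefore
$\langle OO'\rangle=\langle O'O\rangle$. Introduce the bounded Hermitian
operator $X=r^\dagger[\hat n,r]$. Equation (\ref{sum}) states that
$\langle X\rangle=1$. Moreover, $rX=[\hat n,r]$ has vanishing diagonal
blocks, so that $\langle rX\rangle=\langle r^\dagger X\rangle=0$.

Choose the basis of outgoing channels on each rung so that $r_{jj}$ is
Hermitian and nonnegative. This changes neither $X$ nor the intensities. With
the nonnegative operator $Y=1-(r+r^\dagger)/2$ we obtain
$$
1=\langle YX\rangle\le\|X\|\langle Y\rangle
=\|X\|\,\overline{\tr(1-r_{00})}
\le\|X\|\,\overline{\tr(1-r_{00}^2)}=\|X\|\,\bar R_B ,
$$
where $\|X\|$ is the supremum of the norm over ${\bf k}$. From Eq.~(\ref{r})
we have $r^\dagger W^\dagger G=W^\dagger G^\dagger$ and
$[\hat n,G]=iG(\partial_\varphi H)G$. It follows that
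$X=W^\dagger G^\dagger(\partial_\varphi H)GW$, and hence
\begin{equation}
\bar R_B\ge\frac{1}{\|X\|}\ge\frac{\hbar}{\tau\|\partial_\varphi H\|},
\qquad \tau=\hbar\sup_{\bf k}\|GW\|^2 . \label{low}
\end{equation}
Here $\tau$ is the longest time for which an incident electron dwells in the
crystal. For a sinusoidal CDW, $\|\partial_\varphi H\|=2|\Delta|$. The first
inequality becomes an equality for the ideal contact, $D=1$, in
Eq.~(\ref{Rn}).

Now weaken a contact that satisfies our criterion, by the replacement
$W\to\lambda W$, $\Lambda\to\lambda^2\Lambda$ with $\lambda\le1$. The
transparency $D$ is proportional to $\lambda^2$ at small $\lambda$. A unit
vector $c$ of incoming amplitudes produces a wave $\psi$ with
$Z\psi=\lambda Wc$. Since $r$ is unitary,
$\lambda\|W^\dagger\psi\|=\|rc-c\|\le2$, and so
$\|\psi_1\|\le2/(\lambda\sqrt\gamma)$. Equation (\ref{est1}) then gives
$\tau\le{\rm const}/\lambda^2$, and
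\begin{equation}
\bar R_B\ge{\rm const}\cdot\lambda^2, \label{lin}
\end{equation}
with a positive constant that is independent of $\lambda$.

Bragg reflection is therefore at least of first order in the transparency,
and Eq.~(\ref{Rn}) shows that this order is attained. By contrast, Andreev
reflection through a tunnel barrier is of order $D^2$ \cite{BTK}. So is
nonspecular reflection from an insulator that has no surface states at the
energy $E$, since $G$ in Eq.~(\ref{r}) then stays bounded as $\lambda\to0$.

We return to period doubling, now for a general boundary. Let $m=1$, and let
the Hamiltonian be real, so that reciprocity holds. The proof of
Eq.~(\ref{flow}) did not use the incommensurability of ${\bf q}$ and remains
valid for the coefficients $r_n$. The physical reflection matrix
$\hat r(\varphi)$ is a unitary $2\times2$ matrix acting on the states
${\bf k}$ and ${\bf k}-{\bf q}$. Its diagonal elements are $A({\bf k},\varphi)$
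and $A({\bf k}-{\bf q},\varphi)$, where
$A=\sum_{n\ {\rm even}}r_ne^{-in\varphi}$. Its off-diagonal elements are the
corresponding sums over odd $n$. Parseval's identity gives
\begin{equation}
\frac{i}{2\pi}\int_0^{2\pi}\partial_\varphi\ln\det\hat r\,d\varphi
=\sum_nn[R_n({\bf k})+R_n({\bf k}-{\bf q})]=2 . \label{two}
\end{equation}
The last equality holds because the ladder has period two, so that the sum is
the total flow through two consecutive cuts.

Take the Bragg incidence ${\bf k}={\bf q}/2$. Then
${\bf k}-{\bf q}=-{\bf k}$, and by reciprocity the two diagonal elements are
equal. Suppose that $A$ does not vanish for any $\varphi$. Unitarity gives
$\det\hat r=A/A^*$, so the determinant winds twice as many times as $A$. But
$A$ has period $\pi$ and winds an even number of times. The left side of
Eq.~(\ref{two}) would then be a multiple of four, which is a contradiction.

Hence, for every energy in the gap and for any barrier, there is a phase of
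the CDW at which $A=0$. The electron is then reflected with probability one
into the time-reversed state $-{\bf k}$. This is the analog of perfect blazing
of an optical grating in the Littrow mounting \cite{Lit}, except that here its
occurrence is guaranteed. The zeros of $|A/B|^2$ obtained in Ref.~\cite{AR}
for two special models thus survive, at this incidence, the inclusion of
Bloch factors, dispersion and the proximity effect. The restriction on
${\bf k}$ cannot be dropped, because Eq.~(\ref{B2}) reaches unity only when
$D_0=D_1$.

One further consequence concerns a thin normal layer between the PS and the
vacuum, in which Ref.~\cite{AR} found size-quantized subbands that can be
separated by forbidden energies. Such a layer can be included in $H$, with
$W=0$. If $G$ were bounded at some energy in the Peierls gap, we would have
$F=0$, contrary to Eq.~(\ref{flow}). Every such energy therefore belongs to
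the spectrum, as in the familiar argument for quantum Hall edge states
\cite{Hat}. For incommensurate ${\bf q}$ the spectrum is the same for all
$\varphi$, since translations along the contact generate a dense set of
phases. Forbidden energies at a fixed phase can thus occur only if ${\bf q}$
is commensurate.

These results refer to the mean-field theory of a contact without diffuse
scattering, in which the CDW depends smoothly on its local phase. They do not
cover random roughness or an array of CDW dislocations at the boundary. For a
metal with a small Fermi surface we have solved the quasiclassical model, but
beyond that model the boundedness of $G$ remains an assumption.

In summary, the intensities of the individual Bragg beams depend on the
structure of the normal metal--PS boundary, but their first moment does not.
For a CDW that is incommensurate along the contact it equals unity per chain.
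A barrier can weaken Bragg reflection only by moving it to higher orders, and
at most in proportion to the transparency. For a CDW that doubles the period,
the same invariant forces specular reflection at Bragg incidence to vanish at
some value of the phase.

\end{document}
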